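\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{assu}[thm]{Assumption}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cc}{\mathbb C}
\newcommand{\da}{\dagger}
\newcommand{\inn}[1]{\langle #1\rangle}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Standard forms from the Hahn--Banach theorem]{Standard forms of operator $*$-correspondences from the Hahn--Banach theorem}
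\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher, Kaad and Mesland proved that every operator $*$-correspondence can be realized on a Hilbert space so that one symmetry implements the involutions and the inner product. We give a short proof directly from the axioms. The only result it quotes is the Hahn--Banach theorem. The same method proves their isometric theorem for concrete correspondences, with the constant $\sqrt2$ lowered to the square root of the golden ratio. This constant is optimal.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Algebras of differentiable functions, and their analogues in noncommutative geometry, carry matrix norms for which the product is contractive and the involution is isometric. These \emph{operator $*$-algebras} entered the study of the unbounded Kasparov product through work of Mesland \cite{Mes} and of Kaad and Lesch \cite{KL}. For their general theory see \cite{Iva,BKM,BW}. The matching inner product bimodules are the \emph{operator $*$-correspondences}. Their inner products need not be positive and need not determine the norm, so they cannot be represented by the usual induction procedure for Hilbert $C^*$-modules.

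The main theorem of Blecher, Kaad and Mesland \cite[\S4.2]{BKM} says that every operator $*$-correspondence nevertheless has a \emph{standard form}. After a complete isomorphism it becomes a bimodule of Hilbert space operators, with involutions $T\mapsto UT^*U$ and inner product $(S,T)\mapsto US^*UT$ for a selfadjoint unitary $U$.

Their proof is the only one we know of. It first represents the bimodule by means of \cite[Theorem 5.2.17]{BLM}, the module version of Blecher's characterization of operator algebras \cite{Ble:CBC}, and renorms the correspondence accordingly. It then factors the inner product using the representation theorem for completely bounded bilinear maps \cite{CES,PS}. The factors need not respect the module actions, and two successive compressions are used to repair this. Finally, doubling the Hilbert space produces $U$.

Of these steps we keep only the doubling. We first let the correspondence and its adjoint module act by left multiplication on a vector space, where all the required relations hold by the axioms. We then put Hilbertian seminorms on that same vector space, so there are no relations to repair. The seminorms come from the Hahn--Banach theorem, and a one-line absorption estimate shows that there are enough of them. No representation, extension or factorization theorem of operator space theory is used, not even Ruan's theorem.

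The closest precedent for the Hahn--Banach step is a lemma of Kalton, Lorist and Weis \cite[Lemma 1.2.5]{KLW}. They use a sublinear functional on a space of quadratic forms to find a Hilbertian seminorm for which a given family of Banach space operators is bounded. Proposition \ref{p:hb} adapts their idea to matrices of operators, and is proved here in full. The technique descends from the classical criteria for factorization through Hilbert space \cite[Chapter 2]{Pis}. The left multiplication action is modelled on that of the linking $C^*$-algebra \cite{BGR}, and the use of rows to detect matrix norms is familiar from the proof of Ruan's theorem in \cite{ER}.

\subsection*{Structure of the paper}
Section \ref{s:cor} contains the definitions and the algebraic part of the argument, and Section \ref{s:hb} contains the Hahn--Banach step. The main theorem, Theorem \ref{t:main}, follows in Subsection \ref{ss:main}. Nothing after that point is needed for it. In Subsection \ref{ss:iso} we apply the same proposition to recover and sharpen the isometric theorem of \cite[\S4.1]{BKM}. In Subsection \ref{ss:link} we record the description of correspondences as corners.

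\section{Operator $*$-correspondences}\label{s:cor}

\subsection{Definitions}
We use the conventions of \cite{BKM}. An \emph{operator space} is a complex vector space $\cX$ with complete norms on the spaces $M_n(\cX)$ such that
\[
\|\alpha x\beta\|\le\|\alpha\|\,\|x\|\,\|\beta\|,\qquad \|x\oplus w\|=\max\{\|x\|,\|w\|\}
\]
for matrices $x,w$ over $\cX$ and scalar matrices $\alpha,\beta$. Rectangular matrices are normed by padding with zeros. In this way these axioms, and the inequalities below, hold for all compatible sizes. Linear maps are applied to matrices entrywise. Finite direct sums of operator spaces carry the maximum of the matrix norms.

\begin{dfn}
An \emph{operator $*$-algebra} is an operator space $\cA$ which is a $*$-algebra, with involution $\da$, such that $\|aa'\|\le\|a\|\,\|a'\|$ and $\|a^\da\|=\|a\|$ for all matrices $a,a'$ over $\cA$. Here $(a^\da)_{ij}=(a_{ji})^\da$.
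\end{dfn}

\begin{dfn}
Let $\cA$ and $\cB$ be operator $*$-algebras. An \emph{operator $*$-correspondence} from $\cA$ to $\cB$ is an operator space $\cX$ which is an $\cA$-$\cB$-bimodule and has a pairing $\inn{\cdot,\cdot}:\cX\times\cX\to\cB$, linear in the second variable, such that
\begin{equation}\label{eq:alg}
\inn{w,xb}=\inn{w,x}b,\qquad \inn{w,x}^\da=\inn{x,w},\qquad \inn{w,ax}=\inn{a^\da w,x}
\end{equation}
for $a\in\cA$, $b\in\cB$ and $w,x\in\cX$, and such that
\begin{equation}\label{eq:norm}
\|ax\|\le\|a\|\,\|x\|,\qquad \|xb\|\le\|x\|\,\|b\|,\qquad \|\inn{w,x}\|\le\|w\|\,\|x\|
\end{equation}
for matrices over these spaces. Here $\inn{w,x}_{ij}=\sum_k\inn{w_{ki},x_{kj}}$.
\end{dfn}

No approximate identities, positivity or nondegeneracy are assumed. We fix such $\cA$, $\cB$ and $\cX$ from now on.

\begin{dfn}\label{d:std}
A \emph{standard form representation} of $\cX$ consists of a Hilbert space $H_\pi$, a selfadjoint unitary $U$ on $H_\pi$, algebra homomorphisms $\pi_\cA:\cA\to B(H_\pi)$ and $\pi_\cB:\cB\to B(H_\pi)$, and a linear map $\pi_\cX:\cX\to B(H_\pi)$, subject to the following conditions:
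\begin{enumerate}
\item Each of the three maps is completely bounded, has closed range, and has a completely bounded inverse on its range.
\item $\pi_\cX(ax)=\pi_\cA(a)\pi_\cX(x)$ and $\pi_\cX(xb)=\pi_\cX(x)\pi_\cB(b)$.
\item $U\pi_\cA(a)^*U=\pi_\cA(a^\da)$, $U\pi_\cB(b)^*U=\pi_\cB(b^\da)$ and $U\pi_\cX(w)^*U\pi_\cX(x)=\pi_\cB(\inn{w,x})$.
\end{enumerate}
\end{dfn}

\subsection{Multiplicative maps}
The \emph{adjoint module} $\cX^\da=\{w^\da\mid w\in\cX\}$ is the conjugate vector space of $\cX$. For a matrix $w$ over $\cX$ put $(w^\da)_{ij}=(w_{ji})^\da$ and $\|w^\da\|=\|w\|$. The operator space
\[
\cE:=\cA\oplus\cB\oplus\cX\oplus\cX^\da
\]
has the involution $(a,b,x,w^\da)^\da=(a^\da,b^\da,w,x^\da)$, and $\|g^\da\|=\|g\|$ for every matrix $g$ over $\cE$. There are seven products between its summands:
\begin{equation}\label{eq:seven}
aa',\quad bb',\quad ax,\quad xb,\quad w^\da a:=(a^\da w)^\da,\quad bw^\da:=(wb^\da)^\da,\quad w^\da x:=\inn{w,x}.
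\end{equation}
If $g_1g_2$ is one of these products, then so is $g_2^\da g_1^\da$, and it equals $(g_1g_2)^\da$. We call a linear map $\theta$ from $\cE$ to an algebra \emph{multiplicative} if $\theta(g_1)\theta(g_2)=\theta(g_1g_2)$ for the products \eqref{eq:seven}. Nothing is required of other pairs.

The first lemma is the doubling argument of \cite[\S1.3 and \S4.1]{BKM}.

\begin{lemma}\label{l:double}
Let $H$ be a Hilbert space and let $\theta:\cE\to B(H)$ be multiplicative. On $H\oplus H$ put
\[
\pi(g):=\begin{pmatrix}\theta(g)&0\\0&\theta(g^\da)^*\end{pmatrix},\qquad U:=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
Then $\pi$ is multiplicative, its restrictions to $\cA$, $\cB$ and $\cX$ satisfy {\rm(2)} and {\rm(3)} of Definition \ref{d:std}, and $\|\pi(g)\|=\max\{\|\theta(g)\|,\|\theta(g^\da)\|\}$ for all $g\in M_n(\cE)$.
\end{lemma}

\begin{proof}
The map $g\mapsto\theta(g^\da)^*$ is linear and multiplicative, since $\da$ and $*$ are both conjugate linear and reverse products. It is given by the same formula on matrices, since both operations transpose. This proves the first and last claims. Conditions (2) and (3) follow from multiplicativity and the identity $U\pi(g)^*U=\pi(g^\da)$.
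\end{proof}

Next put $\cY:=\cA\oplus\cB\oplus\cX\oplus\cc$, where the last summand plays the role of a unit for both algebras. Writing $\End$ for the algebra of all linear endomorphisms, define $L:\cE\to\End(\cY)$ by
\begin{equation}\label{eq:L}
L(a,b,x,w^\da)(a',b',x',\lambda):=\big(aa'+a\lambda,\ \ bb'+b\lambda+\inn{w,x'},\ \ ax'+xb'+x\lambda,\ \ 0\big).
\end{equation}

\begin{lemma}\label{l:regular}
The map $L$ is multiplicative, and $\|L(g)y\|\le3\|g\|\,\|y\|$ for $g\in M_n(\cE)$ and $y\in M_{n,k}(\cY)$.
\end{lemma}

\begin{proof}
For the first four products in \eqref{eq:seven}, multiplicativity is associativity of the algebra and bimodule operations. For the last three it amounts to
\[
\inn{w,ax'}=\inn{a^\da w,x'},\qquad b\inn{w,x'}=\inn{wb^\da,x'},\qquad \inn{w,xb'+x\lambda}=\inn{w,x}b'+\inn{w,x}\lambda,
\]
which follow from \eqref{eq:alg}. Formula \eqref{eq:L} also holds for matrices. Each of its coordinates is a sum of at most three terms of norm at most $\|g\|\,\|y\|$.
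\end{proof}

\section{Hilbertian seminorms}\label{s:hb}

\subsection{Definitions}
Let $V$ be a complex vector space. A \emph{column} is an element of $V^n$ for some $n$, and $(y;z)$ denotes the column obtained by stacking $y$ on $z$.

\begin{dfn}
A \emph{gauge} on $V$ is a function $N$ from columns to $[0,\infty)$ such that
\[
N(\alpha y)\le\|\alpha\|N(y),\qquad N(y;z)^2\le N(y)^2+N(z)^2
\]
for all columns $y,z$ and all rectangular scalar matrices $\alpha$ of compatible size.
\end{dfn}

These are essentially the axioms of an operator sequence space \cite{LNR}. The first one implies $N(sy)=sN(y)$ for $s\ge0$.

To a column $y$ we attach the function $[y]$ on the algebraic dual $V'$ given by
\[
[y](f):=\sum_i|f(y_i)|^2,\qquad f\in V'.
\]
Thus $[(y;z)]=[y]+[z]$ and $[sy]=s^2[y]$ for $s\ge0$.

\begin{lemma}\label{l:mono}
If $[y]\le[z]$ pointwise, then $N(y)\le N(z)$ for every gauge $N$.
\end{lemma}

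\begin{proof}
The rule $(f(z_j))_j\mapsto(f(y_i))_i$, for $f\in V'$, is a well-defined linear contraction on a subspace of a Euclidean space. Extend it by zero on the orthogonal complement to a scalar matrix $\alpha$ with $\|\alpha\|\le1$. Since $V'$ separates points, $y=\alpha z$.
\end{proof}

\subsection{Representations from the Hahn--Banach theorem}
Let $N$ be a gauge on $V$. Let $\cT$ be a set of square matrices over $\End(V)$ which contains the zero matrices and is closed under direct sums. Let $\cR\subseteq\End(V)$ be the algebra generated by their entries. For a column $v$ put
\begin{equation}\label{eq:m}
m(v):=\inf\big\{N(z)\ \big|\ [v]+[y]=[z]+[Ty]\big\},
\end{equation}
where the infimum is over all $T\in\cT$ and all columns $y,z$ for which $Ty$ is defined and the identity holds.

\begin{prop}\label{p:hb}
There are a Hilbert space $H$ and an algebra homomorphism $\rho:\cR\to B(H)$ such that
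\begin{enumerate}
\item $\|\rho(T)\|\le1$ for all $T\in\cT$;
\item $m(Se)\le\|\rho(S)\|\,N(e)$ for all $n$, all $S\in M_n(\cR)$ and all $e\in V^n$.
\end{enumerate}
\end{prop}

\begin{proof}
The differences $[z]-[y]$ form a real vector space $Q$ of functions on $V'$. For $q\in Q$ put
\[
p(q):=\inf\big\{N(z)^2\ \big|\ q=[z]+[Ty]-[y]\big\},
\]
again with $T\in\cT$. Taking $T=0$ shows that $0\le p(q)<\infty$. Scaling the columns shows that $p$ is positively homogeneous. Stacking the columns and forming the direct sum of the matrices shows that $p$ is subadditive.

Fix a column $v$. By the Hahn--Banach theorem there is a real linear functional $F\le p$ on $Q$ with $F([v])=p([v])=m(v)^2$. Since $p([y])\le N(y)^2$ and $p([Ty]-[y])=0$, we have
\begin{equation}\label{eq:F}
F([Ty])\le F([y])\le N(y)^2,\qquad T\in\cT.
\end{equation}
The case $T=0$ gives $F([y])\ge0$. Extend $F$ complex linearly to $Q+iQ$. By polarization this space contains the function $f\mapsto\overline{f(u)}f(u')$ for all $u,u'\in V$. Applying $F$ to that function defines a positive semidefinite sesquilinear form on $V$. Let $H_v$ be the Hilbert space obtained by dividing out the null vectors and completing. The image of $y\in V^n$ in $H_v^n$ has squared norm $F([y])$.

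By \eqref{eq:F}, each $T\in\cT$ is contractive for this seminorm, and hence so are its entries. The action of $\cR$ on $V$ therefore induces a homomorphism $\rho_v:\cR\to B(H_v)$ satisfying (1). Each element of $\cR$ is a polynomial in these entries, so its norm is bounded independently of $v$. Thus $\rho:=\bigoplus_v\rho_v$, summed over all columns, is defined and satisfies (1). For (2), use the functional $F$ belonging to $v=Se$:
\[
m(Se)^2=F([Se])\le\|\rho_v(S)\|^2F([e])\le\|\rho(S)\|^2N(e)^2.\qedhere
\]
\end{proof}

\section{The standard form of operator $*$-correspondences}

\subsection{The standard form of a general correspondence}\label{ss:main}
It remains to apply Proposition \ref{p:hb} to the action $L$, scaled so that it at least halves norms.

\begin{thm}\label{t:main}
Every operator $*$-correspondence $\cX$ from $\cA$ to $\cB$ has a standard form representation. It can be chosen so that
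\[
\tfrac12\|g\|\le\|\pi(g)\|\le6\|g\|
\]
for every matrix $g$ over $\cA$, $\cB$ or $\cX$, where $\pi$ stands for $\pi_\cA$, $\pi_\cB$ or $\pi_\cX$ respectively.
\end{thm}

\begin{proof}
Let $V$ be the space of infinite rows over $\cY$ with finitely many nonzero entries. After discarding trailing zeros, a column $y$ over $V$ is a rectangular matrix over $\cY$. Let $N(y)$ be its norm. This is a gauge. The first inequality is an operator space axiom, and the second follows from
\[
\begin{pmatrix}y\\z\end{pmatrix}=\begin{pmatrix}y/s&0\\0&z/t\end{pmatrix}\begin{pmatrix}s1_k\\t1_k\end{pmatrix},\qquad s>\|y\|,\quad t>\|z\|,
\]
where $y$ and $z$ are viewed as matrices of width $k$. Let $L$ act entrywise on $V$, and put
\[
\cT:=\big\{L(g)\ \big|\ n\ge1,\ g\in M_n(\cE),\ \|g\|\le\tfrac16\big\}.
\]
This set contains the zero matrices and is closed under direct sums. By Lemma \ref{l:regular}, $N(Ty)\le\frac12N(y)$ for $T\in\cT$.

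Suppose that $[v]+[y]=[z]+[Ty]$ with $T\in\cT$. By Lemma \ref{l:mono},
\[
N(v;y)=N(z;Ty)\le N(z)+\tfrac12N(y)\le N(z)+\tfrac12N(v;y).
\]
Hence $N(v)\le N(v;y)\le2N(z)$. This shows that $m(v)\ge\frac12N(v)$ for every column $v$.

Take $\rho$ from Proposition \ref{p:hb} and put $\theta:=\rho\circ L$. This map is multiplicative, and part (1) of the proposition gives $\|\theta(g)\|\le6\|g\|$ for all $g\in M_n(\cE)$. Let $e:=(0,0,0,1_n)\in M_n(\cY)\subseteq V^n$, so that $N(e)=1$. For $g=(a,b,x,0)\in M_n(\cE)$ we have $L(g)e=(a,b,x,0)$, and part (2) gives
\[
\|\theta(g)\|\ge m(L(g)e)\ge\tfrac12\|g\|.
\]
Lemma \ref{l:double} now provides $\pi$ and $U$ satisfying the stated bounds and conditions (2) and (3) of Definition \ref{d:std}. Condition (1) follows from the bounds, since $\cA$, $\cB$ and $\cX$ are complete.
\end{proof}

\subsection{The standard form of a concrete correspondence}\label{ss:iso}
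In this subsection only, we impose the hypothesis of \cite[\S4.1]{BKM}.

\begin{assu}\label{a:conc}
There are a Hilbert space $H_0$ and complete isometries of $\cA$, $\cB$ and $\cX$ into $B(H_0)$, all denoted by $\gamma$, such that the first two are algebra homomorphisms, $\gamma(ax)=\gamma(a)\gamma(x)$ and $\gamma(xb)=\gamma(x)\gamma(b)$.
\end{assu}

To keep the norms of the algebras exactly, we apply Proposition \ref{p:hb} to a vector space containing $H_0$. Let $W$ be the quotient of the algebraic tensor product $\cX\otimes H_0$ by the relations $xb\otimes h=x\otimes\gamma(b)h$. Elements $a\in\cA$ and $w\in\cX$ define linear maps $a:W\to W$ and $w^\da:W\to H_0$ by
\[
a(x\otimes h):=ax\otimes h,\qquad w^\da(x\otimes h):=\gamma(\inn{w,x})h.
\]
For $x\in M_{n,k}(\cX)$ and $h\in H_0^k$, let $x\odot h\in W^n$ have entries $\sum_jx_{ij}\otimes h_j$. Every column over $W$ has this form. As in the definition of the Haagerup norm, put
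\[
\nu(\xi):=\inf\big\{\|h\|\ \big|\ \xi=x\odot h,\ \|x\|\le1\big\}.
\]
This is a gauge, because $\alpha(x\odot h)=\alpha x\odot h$ and $(x\odot h;x'\odot h')=(x\oplus x')\odot(h;h')$. For matrices $x,w$ over $\cX$ we have
\begin{equation}\label{eq:nu}
\|\gamma(x)h\|\le\nu(x\odot h)\le\|x\|\,\|h\|,\qquad \|w^\da\xi\|\le\|w\|\,\nu(\xi).
\end{equation}
The first inequality holds because $\gamma(x)h$ depends only on $x\odot h$. The second follows by scaling, and the third from \eqref{eq:norm} and $w^\da(x\odot h)=\gamma(\inn{w,x})h$.

\begin{lemma}\label{l:cancel}
Let $u,\xi,\zeta$ be columns over $W$ and let $a$ be a square matrix over $\cA$ with $\|a\|\le1$. If $[u]+[\xi]\le[\zeta]+[a\xi]$, then $\nu(u)\le\nu(\zeta)$.
\end{lemma}

\begin{proof}
For matrices $x',x$ over $\cX$ we have $\gamma(x';ax)=(1\oplus\gamma(a))\gamma(x';x)$, so $\|(x';ax)\|\le\|(x';x)\|$. Hence $\nu(\eta;a\xi)\le\nu(\eta;\xi)$ for every column $\eta$. For integers $k\ge0$ put $c_k:=\nu(\sqrt k\,u;\xi)^2$. Lemma \ref{l:mono} gives
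\[
c_{k+1}\le\nu(\sqrt k\,u;a\xi;\zeta)^2\le c_k+\nu(\zeta)^2.
\]
Thus $k\nu(u)^2\le c_k\le c_0+k\nu(\zeta)^2$. Divide by $k$ and let $k\to\infty$.
\end{proof}

Let $\varphi:=(1+\sqrt5)/2$, so that $\varphi-\varphi^{-1}=1$. The next theorem appears in \cite[\S4.1]{BKM} with $\sqrt2$ in place of $\sqrt\varphi$.

\begin{thm}\label{t:iso}
Under Assumption \ref{a:conc}, $\cX$ has a standard form representation in which $\pi_\cA$ and $\pi_\cB$ are completely isometric and
\[
\|x\|\le\|\pi_\cX(x)\|\le\sqrt\varphi\,\|x\|\qquad\text{for all }x\in M_n(\cX),\ n\ge1.
\]
\end{thm}

\begin{proof}
Give $V:=W\oplus H_0$ the gauge defined by $N(\xi,h)^2:=\varphi\,\nu(\xi)^2+\|h\|^2$, and define $\Lambda:\cE\to\End(V)$ by
\[
\Lambda(a,b,x,w^\da)(\xi,h):=\big(a\xi+x\otimes h,\ \ w^\da\xi+\gamma(b)h\big).
\]
As in Lemma \ref{l:regular}, this map is multiplicative; for the product $xb$ one uses the relations defining $W$. Let $\cT$ consist of the finite direct sums of square matrices $\Lambda(a)$, $\Lambda(b)$, $\Lambda(x)$, $\Lambda(w^\da)$ with
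\begin{equation}\label{eq:balls}
\|a\|,\|b\|\le1,\qquad \|x\|,\|w\|\le\varphi^{-1/2}.
\end{equation}
We claim that every column $v=(v_W,v_H)$ over $V$ satisfies
\begin{equation}\label{eq:claim}
m(v)^2\ge\nu(v_W)^2+\|v_H\|^2.
\end{equation}

Suppose that $[v]+[y]=[z]+[Ty]$ with $T\in\cT$ and $z=(z_W,z_H)$. Reordering the blocks of $T$ together with those of $y$, or adding zero blocks to both, changes neither $[y]$ nor $[Ty]$. So we may assume that $T=\Lambda(a)\oplus\Lambda(b)\oplus\Lambda(x)\oplus\Lambda(w^\da)$ with the bounds \eqref{eq:balls}. Split $y$ accordingly into columns $(\xi_i,h_i)$, $1\le i\le4$. Restricting to functionals that vanish on $H_0$, and then to functionals that vanish on $W$, we obtain
\begin{align*}
[v_W]+[\xi_4]+[\xi_1]&\le[z_W]+[x\odot h_3]+[a\xi_1],\\
[v_H]+[h_3]+[h_2]&\le[z_H]+[w^\da\xi_4]+[\gamma(b)h_2].
\end{align*}
Put $r:=\nu(v_W;\xi_4)$. Apply Lemma \ref{l:cancel} to the first line. Apply Lemma \ref{l:mono} to the second, with the Hilbert space norm as gauge, and use $\|\gamma(b)h_2\|\le\|h_2\|$. In view of \eqref{eq:nu}, the results are
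\[
r^2\le\nu(z_W)^2+\varphi^{-1}\|h_3\|^2,\qquad \|v_H\|^2+\|h_3\|^2\le\|z_H\|^2+\varphi^{-1}r^2.
\]
Adding $\varphi$ times the first inequality to the second gives $r^2+\|v_H\|^2\le N(z)^2$. Since $\nu(v_W)\le r$, this proves \eqref{eq:claim}.

Take $\rho$ from Proposition \ref{p:hb}, and for $g=(a,b,x,w^\da)\in\cE$ put $\theta(g):=\rho(\Lambda(g))\oplus\gamma(a)$. This map is multiplicative. By \eqref{eq:balls} it is completely contractive on $\cA$ and on $\cB$, and has completely bounded norm at most $\sqrt\varphi$ on $\cX$ and on $\cX^\da$. The second summand makes it completely isometric on $\cA$. For $h\in H_0^n$, apply part (2) of the proposition to $e=(0,h)$. By \eqref{eq:claim} and \eqref{eq:nu},
\[
\|\gamma(b)h\|\le\|\theta(b)\|\,\|h\|,\qquad \|\gamma(x)h\|\le\nu(x\odot h)\le\|\theta(x)\|\,\|h\|
\]
for $b\in M_n(\cB)$ and $x\in M_n(\cX)$. Hence $\|\theta(b)\|\ge\|b\|$ and $\|\theta(x)\|\ge\|x\|$. Lemma \ref{l:double} completes the proof.
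\end{proof}

\begin{example}[The constant is optimal]
Let $\cA=\cB=\cc$, and let $\cX\subseteq M_2(\cc)$ be the space of diagonal matrices, with its standard basis $e_1,e_2$ and the pairing $\inn{w,x}:=\overline{w_1}x_1$. This is an operator $*$-correspondence satisfying Assumption \ref{a:conc}. Consider a standard form representation in which $\pi_\cB$ is isometric and $\|x\|\le\|\pi_\cX(x)\|\le c\|x\|$ for all matrices $x$.

The contractive idempotent $P:=\pi_\cB(1)$ is an orthogonal projection. The operators $S_i:=\pi_\cX(e_i)$ satisfy $S_i=S_iP$ and $US_1^*US_1=P$. For a unit vector $h$ in the range of $P$ we therefore have $\|S_1h\|\ge1/c$. The column $(e_1;e_2)$ has norm one, so
\[
c^{-2}+\|S_2h\|^2\le\|S_1h\|^2+\|S_2h\|^2\le c^2.
\]
The supremum of $\|S_2h\|$ over such $h$ is $\|S_2\|\ge1$. Hence $c^{-2}+1\le c^2$, that is, $c\ge\sqrt\varphi$.
\end{example}

\subsection{The linking algebra}\label{ss:link}
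For completeness we include the consequence drawn in \cite[\S4.3]{BKM}, with the argument given there.

\begin{cor}
Let $J$ be a selfadjoint unitary on a Hilbert space $K$, and let $\cL\subseteq B(K)$ be a closed subalgebra invariant under $T^\da:=JT^*J$. Let $P$ be an orthogonal projection commuting with $J$ such that $P\cL\subseteq\cL$ and $\cL P\subseteq\cL$. Then $P\cL(1-P)$, with $\inn{S,T}:=S^\da T$, is an operator $*$-correspondence from any closed $\da$-invariant subalgebra of $P\cL P$ to $(1-P)\cL(1-P)$. Every operator $*$-correspondence has this form, up to complete isomorphisms preserving all the operations.
\end{cor}

\begin{proof}
The map $T\mapsto T^\da$ is a completely isometric involution of $B(K)$ fixing $P$, and the corners are closed subspaces of $\cL$. This gives the first claim. For the second, take the multiplicative map $\pi:\cE\to B(H_\pi)$ and the unitary $U$ from the proof of Theorem \ref{t:main}. Put $J:=U\oplus U$ and $P:=0\oplus1$, and let $\cL$ be the closure of
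\[
\begin{pmatrix}\pi(\cB)&\pi(\cX^\da)\\ \pi(\cX)&\pi(\cA)+\operatorname{span}\pi(\cX)\pi(\cX^\da)\end{pmatrix}\subseteq B(H_\pi\oplus H_\pi).
\]
It is an algebra because $\pi$ is multiplicative, and it is $\da$-invariant because $U\pi(g)^*U=\pi(g^\da)$. It is stable under multiplication by $P$ on either side. Since $\pi(\cA)$, $\pi(\cB)$ and $\pi(\cX)$ are closed, the corners $(1-P)\cL(1-P)$ and $P\cL(1-P)$ are $\pi(\cB)$ and $\pi(\cX)$, and $\pi(\cA)$ is a closed $\da$-invariant subalgebra of $P\cL P$.
\end{proof}

\end{document}
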